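# Eventual types are average types: a short proof that Morley sequences are special and stationary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Usvyatsov proved that an indiscernible sequence in a dependent theory is a Morley sequence exactly when it is Lascar special. Its average type then has a unique global nonforking extension, the eventual type. We derive all of this from one lemma: every indiscernible sequence can be prolonged, inside the monster model, until the partial type "$x$ is a next term" determines a complete global type. The proof works over any base set and is the same in classical and continuous logic. It also shows that "nonforking" can be weakened to "nondividing" in the definition of a Morley sequence.

## 1. The theorem

### Conventions

Let $T$ be a complete theory, classical or continuous. The monster model $\mathfrak C$ is saturated of large regular cardinality $\kappa$, and *small* means of size less than $\kappa$ (see Remark 4). Fix a small set $A$.

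Formulas take values in $[0,1]$, or in $\{0,1\}$ in classical logic. We write $\varphi^q$ for the value of $\varphi(x)$ in a type $q$. A *condition* has the form $\varphi(x,b)\in D$ with $D\subseteq[0,1]$ closed. It *divides* over $A$ if $\{\varphi(x,b_n)\in D:n<\omega\}$ is inconsistent for some $A$-indiscernible sequence $(b_n)$ with $b_0=b$. A type divides over $A$ if it implies such a condition. It *does not fork* over $A$ if it has a global extension that does not divide over $A$.

A nonempty sequence is *endless* if it has no last term. Throughout, $T$ is **dependent**: the limit $\lim_K\varphi$ exists for every endless indiscernible sequence $K$ and every formula $\varphi(x)$ with parameters. These limits define the average type $\operatorname{Av}(K/B)$ over any set $B$.

For an infinite $A$-indiscernible sequence $K$, let $Q_n$ be the type over $A$ of its increasing $n$-tuples. The type of a *next term* of $K$ is
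$$N(K)=\bigcup\{Q_{n+1}(\bar a,x): n<\omega,\ \bar a\text{ an increasing $n$-tuple from }K\}.$$
It says that $K^\frown x$ is $A$-indiscernible. The union is directed, so $N(K)$ is consistent, and it grows when $K$ is extended. If $K$ is endless, then $N(K)=\operatorname{Av}(K/AK)$.

Let $G=\operatorname{Autf}(\mathfrak C/A)$ be the group of Lascar strong automorphisms. Its orbits are the Lascar strong types over $A$. These are the classes of the equivalence relation generated by "$b,b'$ begin an infinite $A$-indiscernible sequence".

Any two increasing $n$-tuples from one infinite $A$-indiscernible sequence are $G$-conjugate. Indeed, prolong a countably infinite subsequence containing both by $\omega$ further blocks of length $n$. Either tuple, followed by these blocks, gives an $A$-indiscernible sequence.

### Statement

Fix a small endless $A$-indiscernible sequence $I=(a_i)$. Write $K\sim I$ if $K$ is an infinite $A$-indiscernible sequence whose finite increasing tuples are $G$-conjugate to those of $I$. This holds for every $A$-indiscernible extension of $I$, and it is preserved by $G$. The following notions are those of [U].

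- $I$ is a **Morley sequence** over $A$ if no $\operatorname{tp}(a_i/Aa_{<i})$ forks over $A$.
- $I$ is **Lascar special** over $A$ if any two realizations of its Lascar strong type have a common next term. That is, $N(\sigma I)\cup N(\tau I)$ is consistent for all $\sigma,\tau\in G$.
- A small endless $A$-indiscernible $K$ **eventually determines** $\varphi(x)$ if $\lim_{K'}\varphi=\lim_K\varphi$ whenever $K'$ is endless and $K^\frown K'$ is $A$-indiscernible. It is equivalent to ask only that the limits along all such $K'$ agree, since by compactness one of them equals $\lim_K\varphi$.

**Theorem 1** (Usvyatsov [U]). *The following are equivalent.*

- **(a)** *$I$ is a Morley sequence over $A$.*
- **(b)** *$\operatorname{Av}(I/AI)$ has a global extension that does not fork over $A$.*
- **(c)** *$I$ is Lascar special over $A$.*

*When these hold, the extension $p$ in* (b) *is unique, and it is the eventual type $\operatorname{Ev}(I)$. Explicitly, for every formula $\varphi(x)$ over $\mathfrak C$:*

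- **(E1)** *some small end-extension of $I$ eventually determines $\varphi$;*
- **(E2)** *if $K\sim I$ eventually determines $\varphi$, then $\lim_K\varphi=\varphi^p$.*

## 2. Earlier proofs, and what is new

Special sequences and their eventual types go back to Poizat [P, Chapter 12]. The name "eventual type" is Adler's [A]. Theorem 1, for arbitrary $A$ and in continuous logic, is proved in [U, §2].

The shortest treatments I know are those of Hrushovski and Pillay [HP, Lemma 2.5] and Simon [Si, §2.2.3]. Both concern $\operatorname{Aut}(\mathfrak C/A)$-invariant types in classical logic. The former assumes a common next term for arbitrary families of sequences, rather than pairs, and leaves the verification of its construction to the reader. The uniqueness argument for Lascar-invariant types also appears within the proof of [HP, Proposition 2.11].

These proofs use two separate constructions.

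1. For uniqueness, they alternate realizations of two competing global types and show that the resulting sequence is indiscernible.
2. For existence, they define a global type formula by formula, prolonging a sequence until the given formula stops changing value. One must then check that the values are well defined, form a consistent type, extend the average type, and are invariant.

In continuous logic, [U] also needs $\varepsilon$-alternation ranks, a Cauchy estimate and a concatenation of approximating sequences.

**The new step is Lemma 2, which replaces both constructions.** We prolong $I$ once, for all formulas simultaneously, inside $\mathfrak C$ itself. This requires neither (a) nor (c). The resulting sequence $J$ has a next-term type that determines a complete global type. That type is an ordinary average, so it is automatically consistent and extends $\operatorname{Av}(I/AI)$. Both uniqueness and invariance then reduce to the fact that compatible complete types are equal. No alternations are counted, and continuous logic needs no separate argument.

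The classical argument for uniqueness alone is about as long as the proof of Lemma 2. The saving is that one argument of that length now supports the whole theorem.

The idea of prolonging a sequence to settle a formula is Poizat's. Lemma 3 is due to Shelah [Sh] and Adler [A], and we include its usual proof (compare [HP, Proposition 2.1]). Its use in Step 2 follows [U] and [HP]. Apart from the basic description of Lascar strong types recalled above, the proof uses only compactness and saturation.

## 3. The proof

**Lemma 2.** *Every small endless $A$-indiscernible sequence $I$ has an $A$-indiscernible end-extension $J=I^\frown(c_\alpha)_{\alpha<\kappa}$ in $\mathfrak C$ such that $\operatorname{Av}(J/\mathfrak C)$ is the only global type containing $N(J)$.*

*Proof.* List all pairs consisting of a formula $\varphi(x)$ over $\mathfrak C$ and a truth value $r$ as $(\varphi_\alpha,r_\alpha)_{\alpha<\kappa}$, with each pair occurring cofinally often. Recursively choose
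$$c_\alpha\models N(I^\frown c_{<\alpha}),\qquad\text{with }\varphi_\alpha(c_\alpha)=r_\alpha\text{ if possible.}$$
Then $J$ is $A$-indiscernible, so $N(J)\subseteq\operatorname{Av}(J/\mathfrak C)$.

Let $q\supseteq N(J)$ be a global type and $\varphi$ a formula. Whenever $(\varphi,\varphi^q)$ was listed, the requested choice was possible: realize the restriction of $q$ to $A$, $I$, $c_{<\alpha}$ and the parameters of $\varphi$. Thus $\varphi(c_\alpha)=\varphi^q$ cofinally often. By dependence, $\lim_J\varphi=\varphi^q$. ∎

For example, if $A=\emptyset$ and $I$ is increasing in a dense linear order without endpoints, then $J$ is cofinal in $\mathfrak C$ and $N(J)$ axiomatizes the type at $+\infty$.

**Lemma 3** (Shelah, Adler). *A global type $q$ does not fork over $A$ if and only if it is $G$-invariant.*

*Proof.* A $G$-invariant type containing a condition contains all its copies along any $A$-indiscernible sequence. So it does not divide over $A$.

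If $q$ is not $G$-invariant, there are a formula $\varphi(x,y)$, an $A$-indiscernible sequence $(b_n)$ and $\delta>0$ such that $q$ contains
$$|\varphi(x,b_0)-\varphi(x,b_1)|\ge\delta.$$
This condition divides along $(b_{2n}b_{2n+1})_{n<\omega}$, because for a common solution $c$ the values $\varphi(c,b_n)$ would not converge. ∎

**Proof of Theorem 1.** Take $J$ from Lemma 2 and put $p=\operatorname{Av}(J/\mathfrak C)$. A finite part of a next-term type mentions only finitely many terms. So, by the definition of $\sim$,

$$\text{if }K\sim I,\text{ every finite part of }N(K)\text{ lies in }\sigma N(I)=N(\sigma I)\text{ for some }\sigma\in G.\tag{$*$}$$

*Step 1: (a) ⇔ (b).* The type $\operatorname{Av}(I/AI)=N(I)$ is the union of the increasing chain of types $\operatorname{tp}(a_i/Aa_{<i})$. The $G$-invariant global types form a closed set. By compactness, the union has a $G$-invariant global extension exactly when every member of the chain does. Apply Lemma 3.

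*Step 2: (b) implies uniqueness and (c).* Let $q\supseteq N(I)$ be a global type that does not fork over $A$. It is $G$-invariant, so $(*)$ gives
$$N(K)\subseteq q\quad\text{for every }K\sim I.\tag{$**$}$$
Taking $K=J$ gives $q=p$. Taking $K=\sigma I$ and $K=\tau I$ gives (c).

*Step 3: (c) ⇒ (b).* Let $\sigma\in G$. Since $J\sim I$ and $\sigma J\sim I$, condition (c) and $(*)$ show that every finite part of $N(J)\cup N(\sigma J)$ is consistent. A global type containing this union equals both $p$ and $\sigma p$, by Lemma 2. So $p$ is $G$-invariant, and hence does not fork over $A$. It contains $N(I)$.

*Step 4: under these conditions, $p=\operatorname{Ev}(I)$.* Fix $\varphi(x)$.

For (E1), Lemma 2 and compactness give, for each $m\geq1$, a finite part of $N(J)$ implying $|\varphi(x)-\varphi^p|\le1/m$. Let $K$ be $I$ followed by a countable endless subsequence of $(c_\alpha)$ that includes every $c_\alpha$ mentioned in these finite parts. Then $N(K)$ implies $\varphi(x)=\varphi^p$. The global averages of $K$ and of all its endless continuations contain $N(K)$. So they all give $\varphi$ the value $\varphi^p$.

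For (E2), successively let $d_n$ realize the restriction of $p$ to $A$, $K$, $d_{<n}$ and the parameters of $\varphi$. By $(**)$ and induction, each $K^\frown d_{\le n}$ is $A$-indiscernible, and hence $K^\frown d_{\le n}\sim I$. Since $K$ eventually determines $\varphi$,
$$\lim\nolimits_K\varphi=\lim\nolimits_n\varphi(d_n)=\varphi^p.\qquad∎$$

**Remark 4.** Working in a saturated monster is a standard convention (see [HK]), and no large cardinal is needed. One may instead take $\mathfrak C$ to be a special model $\bigcup_{\lambda<\kappa}M_\lambda$, with each $M_\lambda$ being $\lambda^+$-saturated and "small" meaning of size less than a large $\operatorname{cf}\kappa$. Fix $\lambda_0\geq|T|+|A|+|I|$ with $AI\subseteq M_{\lambda_0}$, and in Lemma 2 choose $c_\alpha$ inside $M_{\lambda_0+|\alpha|}$. This model contains the parameters of any given formula for all large $\alpha$, so the same proof applies.

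**Remark 5.** By $(**)$, if $I$ is Lascar special then any small family of small sequences $K\sim I$, of arbitrary order types, has a common next term. So the pairwise and family versions of the definition agree.

Replacing $G$ by $\operatorname{Aut}(\mathfrak C/A)$ and "nonforking" by "invariant" in Steps 2–4 gives Poizat's version. Namely, $N(I)$ has an $A$-invariant global extension exactly when any two realizations of $\operatorname{tp}(I/A)$ have a common next term. That extension is then unique and is the eventual type.

## 4. Two consequences

Over an arbitrary set, forking and dividing can differ in a dependent theory. The dense circular order over $\emptyset$ is the standard example. Because Lemma 2 applies to every $I$, it shows that this difference does not affect Morley sequences. The following condition is not among those in [U].

**Corollary 6.** *The conditions of Theorem 1 are also equivalent to:*

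- **(a′)** *no $\operatorname{tp}(a_i/Aa_{<i})$ divides over $A$.*

*Proof.* Clearly (a) implies (a′). Suppose (b) fails. Then $p=\operatorname{Av}(J/\mathfrak C)$ contains a condition $\varphi(x,b)\in D$ that divides over $A$. By compactness, it still divides when $D$ is replaced by a sufficiently small closed neighbourhood.

By Lemma 2, a finite part of $N(J)$ implies the weakened condition. By $(*)$, a $G$-conjugate of this finite part lies in $N(I)$, hence in some $\operatorname{tp}(a_i/Aa_{<i})$. That type divides over $A$. ∎

We also recover the characterization of generic stability in [U, §3].

**Corollary 7** (Usvyatsov). *The following are equivalent.*

1. *$\operatorname{Av}(I/\mathfrak C)$ does not fork over $A$.*
2. *$I$ is a Morley sequence over $A$ and $\operatorname{Av}(I/\mathfrak C)=\operatorname{Ev}(I)$.*
3. *$I$ is a Morley sequence and an indiscernible set over $A$.*

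*Proof.* The equivalence of (1) and (2) is immediate from Theorem 1.

Assume (3). Then $J$ is also an indiscernible set. Given $\varphi$, choose $\omega$-subsequences of $I$ and of $(c_\alpha)$ along which $\varphi$ tends to $\lim_I\varphi$ and $\lim_J\varphi$, respectively. Interleaving them gives an indiscernible sequence, so the two limits agree. This proves (2).

Assume (2), so that $p=\operatorname{Av}(I/\mathfrak C)$. Let $\bar a$ be a finite increasing tuple from $I$. Let $\bar d$ be a finite sequence with $I^\frown\bar d$ indiscernible over $A$, and let $c\models p|AI\bar d$. By $(**)$, the tuple $\bar a\bar dc$ realizes $Q_k$, where $k$ is its length. The tuple $\bar ac\bar d$ also realizes $Q_k$, because $\bar aa_i\bar d$ does for all large $i$.

Thus each $Q_k$ is invariant under cyclically permuting any final segment of its variables. These permutations generate the symmetric group, which proves (3). ∎

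A type over $A$ is *generically stable* if some Morley sequence in it is an indiscernible set, and in that case every Morley sequence in it is one [U′]. With this, Corollary 7 is the characterization in [U, §3]. The results of [U, §§4–5] on strict nonforking and orthogonality are separate from Theorem 1 and are not treated here.

## References

[A] H. Adler, *An introduction to theories without the independence property*, preprint, 2008.

[HK] Y. Halevi and I. Kaplan, *Saturated models for the working model theorist*, arXiv:2112.02774.

[HP] E. Hrushovski and A. Pillay, *On NIP and invariant measures*, J. Eur. Math. Soc. 13 (2011), 1005–1061; arXiv:0710.2330.

[P] B. Poizat, *A Course in Model Theory*, Springer, 2000.

[Sh] S. Shelah, *Dependent first order theories, continued*, Israel J. Math. 173 (2009), 1–60.

[Si] P. Simon, *A Guide to NIP Theories*, Lecture Notes in Logic 44, Cambridge University Press, 2015.

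[U] A. Usvyatsov, *Morley sequences in dependent theories*, arXiv:0810.0733.

[U′] A. Usvyatsov, *On generically stable types in dependent theories*, J. Symbolic Logic 74 (2009), 216–250.
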